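\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal R}
\newcommand{\proof}{\par\noindent{\bf Proof:}\quad}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{A Short Proof of the Etingof--Gelaki Bound\\
on the Exponent of a Hopf Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

By Lagrange's theorem, the exponent of a finite group divides its order.
For a Hopf algebra $H$ of finite dimension $d$, Etingof and Gelaki [EG3]
defined $\exp(H)$ as the least $n\ge 1$ for which
$$m_n\circ(I\ot S^{-2}\ot\cdots\ot S^{-2n+2})\circ\Delta_n=\eps\cdot 1,$$
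where $m_n$ and $\Delta_n$ are the $n$-fold product and coproduct.
Their main theorem says that $\exp(H)$ divides $d^3$ whenever $H$ is
semisimple and cosemisimple. Kashina, whose work [Ka] led to the
definition, conjectured that it divides $d$. Li [Li] recently confirmed
this for group-theoretical Hopf algebras, but we know of no better general
bound in the literature than $d^3$.

The proof in [EG3] combines two facts about an irreducible module $V$ over
the quantum double $D(H)$. The first is that the determinant of the Drinfeld
element on $V$ has order dividing $d^2$. It is obtained from Drinfeld's
formula for the coproduct of this element. The second is that $\dim V$
divides $d$. It is quoted from [EG1], where it comes from the theory of
modular categories. Etingof's extension to tensor categories [E] follows
the same plan.

In this paper we keep the plan and prove each fact by a short direct
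computation. The first follows from the identity
$$M(I\ot S)M=u\ot S \quad\mbox{on } V\ot H,$$
where $u$ is a form of the Drinfeld element and $M$ is the map given by
either side of the Yetter--Drinfeld axiom. This identity is the main new
point, and it improves the bound to $d^3/2$ when $d$ is even. The second
fact is not avoided, but we reduce its known proofs to the evaluation of one
trace in two ways. The semisimplicity of $D(H)$ falls out of the same
computation.

As a result we need no modular categories, Verlinde formula,
factorizability, class equation, or coproduct formula for the Drinfeld
element, and we quote nothing from [EG1] or [EG3]. Beyond textbook facts we
use only the Larson--Radford theorem and the lifting theorem of [EG2].
The original proof already needs both in order to know that $S^2=I$.

The last section contains two questions suggested by the proof.

\section{The Exponent as the Order of a Central Element}

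All Hopf algebras and modules below are finite-dimensional over a field $k$.
We write $\Delta(h)=h_1\ot h_2$, and $v\mapsto v_0\ot v_1$ for a right
coaction. In this section and the next, $H$ is any involutive Hopf algebra
(that is, $S^2=I$) of dimension $d$. Then $S(h_2)h_1=h_2S(h_1)=\eps(h)1$,
and $\exp(H)$ is the order of the identity map in the convolution algebra
${\rm End}(H)$, whose $n$-th power is $m_n\circ\Delta_n$.

The double $D=D(H)$ contains $H$ and $H^{*cop}$ as Hopf subalgebras, and
the multiplication maps $H^*\ot H\to D$ and $H\ot H^*\to D$ are bijective.
In particular $D$ is involutive. If $\{e_i\}$ and $\{e^i\}$ are dual bases
of $H$ and $H^*$, then $\R=\sum e_i\ot e^i$ is invertible and, for $x\in D$,
\begin{equation}\label{R}
\R\Delta(x)=\Delta^{op}(x)\R,\quad
(\Delta\ot I)\R=\R_{13}\R_{23},\quad
(I\ot\Delta)\R=\R_{13}\R_{12}.
\end{equation}
Put $u=\sum S(e_i)e^i$. This is the image of the Drinfeld element under
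the antipode. The following is known from [D] and [EG3, Theorem 2.5].

\begin{Proposition}\label{order}
The element $u$ is central in $D$, and $u^n=1$ if and only if
$m_n\circ\Delta_n=\eps\cdot 1$.
\end{Proposition}

\proof By (\ref{R}),
$\sum x_1\ot e_ix_2\ot e^ix_3=\sum x_1\ot x_3e_i\ot x_2e^i$ for $x\in D$.
The map $a\ot b\ot c\mapsto aS(b)c$ turns this into $ux=xu$. Hence
$u^n=\sum S(e_i)u^{n-1}e^i$, and by induction
$$u^n=\sum S(e_{i_1}\cdots e_{i_n})\,e^{i_1}\cdots e^{i_n}
=\sum S\big(m_n\Delta_n(e_i)\big)\,e^i.$$
Now compare with $1=\sum\eps(e_i)e^i$, using that the $e^i$ form a basis of
$D$ as a left $H$-module. \qed

\section{A Square Root of the Central Element}

Let $V$ be a $D$-module. It is an $H$-comodule via
$v_0\ot v_1=\sum e^iv\ot e_i$, and $uv=S(v_1)v_0$. For $x=h\in H$, the
first relation in (\ref{R}) is the Yetter--Drinfeld axiom
$$h_1v_0\ot h_2v_1=(h_2v)_0\ot(h_2v)_1h_1.$$
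Denote the common value by $M(v\ot h)$. The right hand side shows that the
operator $M$ on $V\ot H$ factors as $M=BA$, where
$$A(v\ot h)=h_2v\ot h_1,\qquad B(v\ot h)=v_0\ot v_1h.$$

\begin{Theorem}\label{square}
For every $D$-module $V$:
\begin{enumerate}
\item $M(I\ot S)M=u\ot S$. Consequently $\det(u|_V)^d=\det(M)^2$.
\item $\det(M)^d=1$.
\end{enumerate}
\end{Theorem}

\proof 1. We use the left hand side of the axiom for the first application
of $M$, and $M=BA$ for the second. Since
$A(w\ot S(g))=S(g_1)w\ot S(g_2)$,
\begin{align*}
A(I\ot S)M(v\ot h)&=S(h_2v_1)h_1v_0\ot S(h_3v_2)\\
&=S(v_1)v_0\ot S(v_2)S(h)=uv_0\ot S(v_1)S(h).
\end{align*}
As $u$ is central, $B$ commutes with $u\ot I$. So $B$ sends this vector to
$uv_0\ot v_1S(v_2)S(h)=uv\ot S(h)$. Taking determinants and cancelling
$\det(I\ot S)$ gives the second assertion.

\noindent
2. For an $H$-comodule $Y$ and an $H$-module $X$, let $T_{Y,X}$ be the
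invertible operator $y\ot x\mapsto y_0\ot y_1x$. On $Y\ot H\ot X$ we have
$$T_{23}T_{12}=T_{12}T_{13}T_{23},$$
because both sides send $y\ot h\ot x$ to $y_0\ot y_1h_1\ot y_2h_2x$.
Hence $\det(T_{Y,X})^d=\det(T_{13})=1$. It remains to note that $B=T_{V,H}$,
and that the flip conjugates $A$ to $T_{H,V}$. \qed

\begin{Remark}
{\rm The argument for part 2 is that of [EG3, Lemma 4.7(1)], and is close to
Deligne's proof that a commutative finite group scheme is killed by its
order [TO]. Part 1 says that $M(I\ot S)$ is a square root of $u\ot I$.
Roots of the twist are familiar from the rotation operators defining
generalized Frobenius--Schur indicators [NS, SZ]. What matters here is that
this root is an explicit product of operators whose determinants are under
control.}
\end{Remark}

\section{The Semisimple and Cosemisimple Case}

We can now state the theorem of Etingof and Gelaki [EG3, Theorem 4.3],
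with a small addition.

\begin{Theorem}\label{main}
If $H$ is a semisimple and cosemisimple Hopf algebra of dimension $d$ over
an arbitrary field $k$, then $\exp(H)$ divides $d^3$. If $d$ is even, then
$\exp(H)$ divides $d^3/2$.
\end{Theorem}

The proof comes after one more lemma. We will use the following results,
of which the first three are textbook facts on integrals (see [R2], and
also [LR2] for (c)).
\begin{enumerate}
\item[(a)] The left integrals in a Hopf algebra form a one-dimensional space.
\item[(b)] (Maschke's theorem) A Hopf algebra is semisimple if and only if it
has a left integral with counit $1$. Such an integral is two-sided, and
projects every module onto its invariants.
\item[(c)] The character of the regular representation of an involutive Hopf
algebra is a two-sided integral in the dual Hopf algebra.
\item[(d)] [LR1] In characteristic $0$, a semisimple and cosemisimple Hopf
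algebra is involutive.
\item[(e)] [EG2, Theorem 2.1] A semisimple and cosemisimple Hopf algebra over
an algebraically closed field $k$ of characteristic $p>0$ has the form
$\widetilde H/p\widetilde H$. Here $\widetilde H$ is a Hopf algebra over the
ring of Witt vectors of $k$, free of finite rank, which becomes semisimple
and cosemisimple over the field of fractions.
\end{enumerate}

\begin{Lemma}\label{div}
Let $H$ be as in Theorem \ref{main}, with $k$ algebraically closed of
characteristic $0$. Then $D$ is semisimple, and $\dim V$ divides $d$ for
every irreducible $D$-module $V$.
\end{Lemma}

\proof By (d), $H$ and $D$ are involutive. Let $Q=\R_{21}\R$. For a
$D$-module $X$ with character $\chi_X$, put $z_X=(\chi_X\ot I)(Q)\in D$.
We first check three formal properties:
\begin{equation}\label{z}
z_X \mbox{ is central},\qquad z_{X\ot Y}=z_Xz_Y,\qquad
\chi_Y(z_X)=\chi_X(z_Y).
\end{equation}
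By (\ref{R}), $Q$ commutes with $\Delta(D)$. Writing
$1\ot x=(S(x_1)\ot 1)\Delta(x_2)$ and using that $\chi_X$ is a trace, we get
$$xz_X=(\chi_X\ot I)\big(Q\,(x_2S(x_1)\ot x_3)\big)=z_Xx.$$
The second property follows by applying $\chi_X$ and then $\chi_Y$ to
$(\Delta\ot I)Q=\R_{32}Q_{13}\R_{23}$. The third holds because
$Q_{21}=\R Q\R^{-1}$.

Next we compute $z_D$ for the regular module $D$. Let $\Lambda\in H$ and
$\lambda\in H^*$ be the integrals with $\eps(\Lambda)=\lambda(1)=1$. Since
$D=H^{*cop}\ot H$ as a coalgebra, the functional
$fh\mapsto f(\Lambda)\lambda(h)$ (for $f\in H^*$, $h\in H$) is an integral in
$D^*$. It takes the value $1$ at $1$, so by (a) and (c) it equals
$\chi_D/d^2$. As $Q=\sum e^ie_j\ot e_ie^j$, this gives
$$z_D=d^2\Lambda\lambda.$$
Thus $\Lambda\lambda$ is central. Since $H$ acts on it through the counit
from the left, and $H^*$ does so from the right, it is an integral of $D$
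with counit $1$. By (b), $D$ is semisimple and $\chi_X(z_D)=d^2\dim X^D$,
where $X^D$ is the space of invariants.

Let $W$ run over the irreducible $D$-modules, and let $\omega_W(X)$ be the
scalar by which $z_X$ acts on $W$. By (\ref{z}), the $\mathbb Z$-span of the
finitely many $z_W$ is a ring containing every $z_X$. Hence each
$\omega_W(X)$ is an algebraic integer. Also by (\ref{z}),
$\dim W\cdot\omega_W(V)=\dim V\cdot\omega_V(W)$, and likewise with $V^*$ in
place of $V$. By Schur's lemma $\dim(V\ot V^*)^D=1$, so
\begin{align*}
d^2=\chi_{V\ot V^*}(z_D)=\chi_D(z_Vz_{V^*})
&=\sum_W(\dim W)^2\,\omega_W(V)\,\omega_W(V^*)\\
&=(\dim V)^2\sum_W\omega_V(W)\,\omega_{V^*}(W).
\end{align*}
Therefore the rational number $d/\dim V$ is an algebraic integer, and so an
integer. \qed

\begin{Remark}
{\rm The statements in Lemma \ref{div} are not new. Semisimplicity of $D$ and
the form of its integral are due to Radford [R1], and the elements $z_X$ to
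Drinfeld [D]. The divisibility is due to Etingof and Gelaki [EG1], and other
proofs, based on factorizability, were given by Schneider [Sc] and by Jacoby
and Lorenz [JL]. The last display is the familiar orthogonality relation for
one row of the $S$-matrix, on which [EG1] relies. We have only extracted it
directly from the formula for $z_D$.}
\end{Remark}

\noindent
{\bf Proof of Theorem \ref{main}:}
Put $n=d^3$ if $d$ is odd, and $n=d^3/2$ if $d$ is even. It suffices to show
that
\begin{equation}\label{goal}
S^2=I\qquad\mbox{and}\qquad m_n\circ\Delta_n=\eps\cdot 1,
\end{equation}
for then $\exp(H)$ is the convolution order of $I$, and this order divides
$n$. Extension of scalars does not affect (\ref{goal}), and by (b) it
preserves the hypotheses. So let $k$ be algebraically closed.

Suppose that $k$ has characteristic $0$. Then $S^2=I$ by (d). On an
irreducible $D$-module $V$ the central element $u$ is a scalar $\mu$, and
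Theorem \ref{square} gives
$$\mu^{d\dim V}=\det(M)^2,\qquad \det(M)^d=1.$$
Raise the first equation to the power $d$ if $d$ is odd, and to the power
$d/2$ if $d$ is even. In both cases we obtain $\mu^{(n/d)\dim V}=1$.
By Lemma \ref{div}, $\dim V$ divides $d$, so $\mu^n=1$. Since $D$ is
semisimple, $u^n=1$, and (\ref{goal}) follows from Proposition \ref{order}.

If $k$ has characteristic $p$, take $\widetilde H$ as in (e). We have just
proved (\ref{goal}) for $\widetilde H$ over the field of fractions. As
$\widetilde H$ is free, (\ref{goal}) holds in $\widetilde H$ itself, and
hence in $H=\widetilde H/p\widetilde H$. \qed

\section{Concluding Remarks}

Theorem \ref{square} isolates a step that lies between Theorem \ref{main}
and Kashina's conjecture.

\begin{Question}
Let $H$ be semisimple and cosemisimple. Is $\det(M)=\pm1$ for every
$D$-module $V$?
\end{Question}

Kashina's conjecture predicts that it is, because $\det(M)^2=\det(u^d|_V)$.
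Conversely, a positive answer would give $\mu^{d\dim V}=1$ in the proof above,
and so $\exp(H)$ would divide $d^2$.

\begin{Question}
Is there an equally short proof of Theorem \ref{main} in positive
characteristic that does not lift $H$?
\end{Question}

Sections 2 and 3 are valid over any field, so only (d) and Lemma \ref{div}
would need a substitute. The Brauer trace method of Guo, Li and Lu [GLL],
which lifts matrices instead of Hopf algebras, may be relevant here.

\begin{thebibliography}{EG3}
\bibitem[D]{D} V. Drinfeld, On almost cocommutative Hopf algebras,
Leningrad Math. J. 1 (1990), 321--342.
\bibitem[E]{E} P. Etingof, On Vafa's theorem for tensor categories,
Math. Res. Lett. 9 (2002), 651--657.
\bibitem[EG1]{EG1} P. Etingof and S. Gelaki, Some properties of
finite-dimensional semisimple Hopf algebras, Math. Res. Lett. 5 (1998),
191--197.
\bibitem[EG2]{EG2} P. Etingof and S. Gelaki, On finite-dimensional semisimple
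and cosemisimple Hopf algebras in positive characteristic, Internat. Math.
Res. Notices (1998), no. 16, 851--864.
\bibitem[EG3]{EG3} P. Etingof and S. Gelaki, On the exponent of
finite-dimensional Hopf algebras, Math. Res. Lett. 6 (1999), 131--140.
\bibitem[GLL]{GLL} X. Guo, Y. Li and W. Lu, A cyclic trace formula and the
classification of Hopf algebras of prime dimension, arXiv:2612.40999.
\bibitem[JL]{JL} A. Jacoby and M. Lorenz, Frobenius divisibility for Hopf
algebras, arXiv:1511.02130.
\bibitem[Ka]{Ka} Y. Kashina, On the order of the antipode of Hopf algebras in
${}^H_H\mathcal{YD}$, Comm. Algebra 27 (1999), 1261--1273.
\bibitem[Li]{Li} N. Li, Exponents of factorized groups and Kashina's
conjecture for group-theoretical Hopf algebras, arXiv:2608.14972.
\bibitem[LR1]{LR1} R. G. Larson and D. E. Radford, Semisimple cosemisimple
Hopf algebras, Amer. J. Math. 110 (1988), 187--195.
\bibitem[LR2]{LR2} R. G. Larson and D. E. Radford, Finite dimensional
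cosemisimple Hopf algebras in characteristic $0$ are semisimple,
J. Algebra 117 (1988), 267--289.
\bibitem[NS]{NS} S.-H. Ng and P. Schauenburg, Congruence subgroups and
generalized Frobenius--Schur indicators, Comm. Math. Phys. 300 (2010), 1--46.
\bibitem[R1]{R1} D. E. Radford, Minimal quasitriangular Hopf algebras,
J. Algebra 157 (1993), 285--315.
\bibitem[R2]{R2} D. E. Radford, Hopf Algebras, World Scientific, 2012.
\bibitem[Sc]{Sc} H.-J. Schneider, Some properties of factorizable Hopf
algebras, Proc. Amer. Math. Soc. 129 (2001), 1891--1898.
\bibitem[SZ]{SZ} Y. Sommerh\"auser and Y. Zhu, Hopf algebras and congruence
subgroups, Mem. Amer. Math. Soc. 219 (2012), no. 1028.
\bibitem[TO]{TO} J. Tate and F. Oort, Group schemes of prime order,
Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 1--21.
\end{thebibliography}

\end{document}
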